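\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^d}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}_{d-k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Zk}{Z_0^{(k)}}

\title{A short proof of the shape theorem for large faces\\ of Poisson hyperplane mosaics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hug and Schneider showed that a large typical $k$-face of a stationary Poisson hyperplane mosaic, with direction near a given subspace, is very likely to resemble the Blaschke body of the section process in that subspace. We give a short, self-contained proof with the same exponential bound, for both the weighted and the unweighted typical face. It needs no previous result on large cells and no stability theorem for Minkowski's existence problem.
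\end{abstract}

\section{Introduction}

D.~G. Kendall conjectured that the zero cell of a stationary isotropic Poisson line mosaic becomes circular when it is conditioned to have large area. This was proved by Kovalenko \cite{Kov}. Hug, Reitzner and Schneider \cite{HRS} treated all dimensions and dropped the isotropy, in which case the Blaschke body of the process takes the place of the disc. Other size functionals were studied in \cite{HS07}. The theorem for faces of dimension $k\in\{2,\dots,d-1\}$ is due to Hug and Schneider \cite{HS10}, who went on to consider faces with a prescribed direction in \cite{HS11}. A general reference for these mosaics is \cite{HS24}.

The proof in \cite{HS10} has three substantial parts. It applies the main upper estimate of \cite{HRS} in every $k$-dimensional subspace. It reworks the lower estimate of \cite{HRS}, a construction with polytopes, to make it uniform on the Grassmannian. And it compares the Blaschke bodies of neighbouring subspaces, by means of a stability theorem for Minkowski's existence problem in the Prokhorov metric \cite{HS02}.

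The aim of this note is a proof that needs none of the three. We work with one functional on the convex bodies of $\R^d$, the expected number $\Phi(K)$ of hyperplanes meeting $K$. A small rotation changes $\Phi$ by a factor close to one. We can therefore rotate the face into the given subspace, and only one Blaschke body ever occurs. A large face of the wrong shape then has an excessive value of $\Phi$. Since the face is distributed as a section of the zero cell $Z_0$ and $\Phi$ is increasing, a tail bound for the single random variable $\Phi(Z_0)$ serves all directions at once. That bound follows from compactness and a union bound. For the lower estimate it is enough to require that $Z_0$ contain one fixed body.

Several ingredients have earlier sources. The use of a strengthened Minkowski inequality in Kendall's problem comes from \cite{HRS}. Our version, Lemma \ref{Lstab}, is a variant of Groemer's stability estimate \cite{Gro}, and its proof starts from the slicing argument of Kneser and S\"uss \cite{KS}. The representation of faces as sections, Lemma \ref{Lrep}, is Schneider's \cite{Sch09}. The exponential rate in Lemma \ref{Ltail} is known from \cite{HS07}, and finer bounds for the typical cell are in \cite{BCR}. We obtain it by a union bound over a net of convex bodies, a device used for approximation problems by Brunel \cite{Bru} and, for Poisson hyperplanes, by Hug and Schneider \cite{HS20}. The contribution of this note is the reduction of the theorem to these facts, together with short proofs of all of them from textbook material.

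\section{Preliminaries and main results}

We use the books \cite{SW} for stochastic geometry and \cite{Sch14} for convexity, and we keep close to the notation of \cite{HS10}. The integers $d\ge3$ and $k\in\{2,\dots,d-1\}$ are fixed, and all constants may depend on them. We write $\B$ and $\Sp$ for the unit ball and sphere, $o$ for the origin, and $G(d,k)$ for the Grassmannian. A convex body is a nonempty compact convex set $K$, and $h(K,\cdot)$ is its support function. If $\dim K=k$, then $V_k(K)$ is its volume and $D(K)=\operatorname{lin}(K-K)$ its direction.

Put $H(u,s)=\{x:\langle x,u\rangle=s\}$. Throughout, $X$ is a stationary Poisson hyperplane process in $\R^d$ with intensity measure
\[
\Theta=2\gamma\int_{\Sp}\int_0^\infty \mathbf 1\{H(u,s)\in\cdot\,\}\dd s\,\varphi(\mathrm du).
\]
Here $\gamma>0$ is the intensity, and the directional distribution $\varphi$ is an even probability measure not concentrated on a great subsphere. Thus
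\[
m:=\min_{v\in\Sp}\int_{\Sp}|\langle u,v\rangle|\,\varphi(\mathrm du)>0 .
\]
The zero cell $Z_0$ of the induced mosaic is almost surely a polytope with $o$ in its interior. The hyperplanes meeting a convex body $K$ have $\Theta$-measure
\[
\Phi(K):=2\gamma\int_{\Sp}h(K,u)\,\varphi(\mathrm du).
\]
The functional $\Phi$ is translation invariant, increasing, and linear under Minkowski combinations with nonnegative coefficients.

For $L\in G(d,k)$, the section process $X\cap L$ is a stationary Poisson hyperplane process in $L$, say with intensity $\gamma_L$ and directional distribution $\varphi_L$. Its (dilated) \emph{Blaschke body} $B_L$ is the $o$-symmetric convex body in $L$ with surface area measure $\varphi_L$. A body $K\subset L$ is almost surely met by equally many members of $X$ and of $X\cap L$. Hence $\Phi(K)=2k\gamma_LV(K,B_L,\dots,B_L)$, where $V$ is the mixed volume in $L$. Minkowski's inequality $V(K,B_L,\dots,B_L)^k\ge V_k(K)V_k(B_L)^{k-1}$ therefore says that
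\begin{equation}\label{mink}
\Phi(K)\ge\Bigl(\frac{V_k(K)}{V_k(B)}\Bigr)^{1/k}\Phi(B)
\qquad\text{for $K\subset L$ and every dilate $B$ of $B_L$.}
\end{equation}

Let $X_{d-k}$ be the process of $k$-flats that are intersections of $d-k$ hyperplanes of $X$. Write $\lambda_S$ for Lebesgue measure on a flat $S$, and fix a Borel set $W\subset\R^d$ of volume one. The intensity $\gamma_{d-k}$ of $X_{d-k}$ and its directional distribution $\bQ$, a probability measure on $G(d,k)$, are given by
\begin{equation}\label{defQ}
\gamma_{d-k}\bQ(A)=\bE\sum_{S\in X_{d-k}}\mathbf 1_A(D(S))\,\lambda_S(W).
\end{equation}
For $x$ in the relative interior of a $k$-face of the mosaic, let $F_x$ be that face. The \emph{weighted typical $k$-face} $\Zk$ is the $k$-face through $o$ under the Palm distribution of the random measure $\sum_S\lambda_S$. That is, for measurable $f\ge0$,
\begin{equation}\label{defZ}
\gamma_{d-k}\,\bE f(\Zk)=\bE\sum_{S\in X_{d-k}}\int_W f(F_x-x)\,\lambda_S(\mathrm dx).
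\end{equation}
Up to translation, it is the volume-weighted version of the \emph{typical $k$-face} $Z^{(k)}$: if $f$ is also translation invariant, then (\cite{Sch09}, equation (11))
\begin{equation}\label{weight}
\bE f(Z^{(k)})=\bE V_k(Z^{(k)})\cdot\bE\bigl[f(\Zk)/V_k(\Zk)\bigr].
\end{equation}

For a rotation $\rho\in SO_d$, let $|\rho|$ be the Frobenius norm of $\rho-\mathrm{id}$. Then $|\rho^{-1}|=|\rho|$ and $\|\rho x-x\|\le|\rho|\,\|x\|$. For $L,L^*\in G(d,k)$ put
\[
\Delta(L,L^*)=\min\{|\rho|:\rho L=L^*\},\qquad N_\theta(L^*)=\{L:\Delta(L,L^*)<\theta\}.
\]
Let $K$ and $M=-M$ be $k$-dimensional convex bodies. If $D(K)=D(M)$, the deviation of their shapes is
\[
\vartheta(K,M)=\log\min\{\beta/\alpha:\ \alpha,\beta>0,\ \alpha M\subset K+z\subset\beta M\text{ for some }z\in\R^d\}.
\]
In general, $\vartheta(K,M)$ is the minimum of $\vartheta(\rho K,M)$ over the rotations with $\rho D(K)=D(M)$ and $|\rho|=\Delta(D(K),D(M))$.

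The following are Theorems 2.1 and 2.2 of \cite{HS10}, where they are stated for $a\ge1$.

\begin{theorem}\label{T1}
For every $\varepsilon>0$ there are $c_1,c_2>0$, depending only on $\varphi,\gamma,\varepsilon$, such that
\[
\bP\bigl\{\vartheta(\Zk,B_{L^*})\ge\varepsilon\bigm| V_k(\Zk)\ge a,\ D(\Zk)\in N_\theta(L^*)\bigr\}
\le c_2\exp\bigl[-c_3\varepsilon^{k+1}a^{1/k}\bigr]
\]
for all $L^*$ in the support of $\bQ$, all $a>0$ and all $0<\theta\le c_1$. The constant $c_3>0$ depends only on $\varphi$ and $\gamma$.
\end{theorem}

\begin{theorem}\label{T2}
The same statement holds with $Z^{(k)}$ in place of $\Zk$.
\end{theorem}

The proof gives a radius $c_1$ of order $\varepsilon^{k+1}$ as $\varepsilon\to0$; the one chosen in \cite{HS10} is at most of order $\varepsilon^{3k}$. Both theorems condition on a lower bound for the volume. We do not obtain the estimates for arbitrarily short volume intervals through which \cite{HS10} passes, and we do not need them.

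\section{Auxiliary geometric estimates}

The first lemma replaces all information on how $B_L$ depends on $L$.

\begin{lemma}\label{Lrot}
Let $K$ be a convex body and $R=\Phi(K)/(\gamma m)$.
\begin{enumerate}
\item[\rm(a)] If $o\in K$, then $K\subset R\B$.
\item[\rm(b)] Every rotation $\rho$ satisfies $\Phi(\rho K)\le(1+2|\rho|/m)\,\Phi(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may assume $o\in K$. For $x\in K$,
\[
\Phi(K)\ge\Phi([o,x])=\gamma\int_{\Sp}|\langle x,u\rangle|\,\varphi(\mathrm du)\ge\gamma m\|x\|,
\]
which is (a). Hence $\rho K\subset K+|\rho|R\B$, and (b) follows from $\Phi(\B)=2\gamma$.
\end{proof}

Next we strengthen \eqref{mink}. We use the Brunn--Minkowski theorem and the classical fact that a $k$-dimensional convex body $C\subset\R^k$ with centroid $o$ has width at most $(k+1)h(C,u)$ in each direction $u$ (see \cite{Sch14}, Sections 7.1 and 2.3).

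\begin{lemma}\label{Lstab}
There is a constant $b>0$, depending only on $k$, with the following property. If $L\in G(d,k)$, if $B$ is a dilate of $B_L$, and if $K\subset L$ is a convex body with $V_k(K)\ge V_k(B)$, then
\[
\Phi(K)\ge\bigl(1+b\,\vartheta(K,B_L)^{k+1}\bigr)\Phi(B).
\]
\end{lemma}

\begin{proof}
By enlarging $B$, scaling both bodies and translating $K$, we may assume that $K$ and $B$ have volume $1$ and centroid $o$. Choose a unit vector $u\in L$ at which $|\log(h(K,u)/h(B,u))|$ attains its maximum $\ell$. Then $e^{-\ell}B\subset K\subset e^{\ell}B$, so $\vartheta(K,B_L)\le2\ell$.

For $C\in\{K,B\}$, put $v_C(s)=V_{k-1}(C\cap H(u,s))$ and define $x_C(\tau)$ for $0<\tau<1$ by
\[
\int_{-\infty}^{x_C(\tau)}v_C(s)\dd s=\tau .
\]
The function $x_C$ has the continuous positive derivative $x_C'=1/v_C(x_C)$. Let $g=\log(x_K'/x_B')$, and let $\|\cdot\|_p$ be the norm of $L^p(0,1)$. We compare both $\Phi(K)/\Phi(B)$ and $\ell$ with $\|g\|_{k+1}$.

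Put $M=(K+B)/2$. Its section at height $(x_K(\tau)+x_B(\tau))/2$ contains the Minkowski mean of the sections of $K$ and $B$ at heights $x_K(\tau)$ and $x_B(\tau)$. By the Brunn--Minkowski inequality, its $(k-1)$-volume is at least the geometric mean $(x_K'x_B')^{-1/2}$ of theirs. Thus
\[
V_k(M)\ge\int_0^1\frac{x_K'+x_B'}{2\sqrt{x_K'x_B'}}\dd\tau=\int_0^1\cosh(g/2)\dd\tau .
\]
The function $(\cosh(y/2)^{1/k}-1)/|y|^{k+1}$ is positive and continuous for $y\neq0$, and it tends to infinity as $y\to0$ and as $|y|\to\infty$. So it has a lower bound $c=c(k)>0$. By \eqref{mink} and Jensen's inequality,
\begin{equation}\label{deficit}
\frac{\Phi(K)+\Phi(B)}{2\Phi(B)}=\frac{\Phi(M)}{\Phi(B)}\ge V_k(M)^{1/k}
\ge\int_0^1\cosh(g/2)^{1/k}\dd\tau\ge1+c\|g\|_{k+1}^{k+1}.
\end{equation}

Now let $C\in\{K,B\}$ have width $w$ in direction $u$. The support of $v_C$ is an interval $I$ of length $w$. On it, $v_C^{1/(k-1)}$ is concave and $\max v_C\ge1/w$. Hence $v_C(s)\ge w^{-1}(r/w)^{k-1}$ if $s\in I$ has distance $r$ from the nearer endpoint. With $q=(k+1)/k$, this gives
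\[
\|x_C'\|_q^q=\int_Iv_C(s)^{-1/k}\dd s\le2w^{1/k}\int_0^w(r/w)^{1/k-1}\dd r=2kw^q .
\]
It follows that
\begin{equation}\label{norm}
\|x_C'\|_q\le2kw\le2k(k+1)h(C,u).
\end{equation}
Since $C$ has centroid $o$, we have $\int_0^1x_C\dd\tau=0$, and Fubini's theorem yields
\[
h(C,u)=\int_0^1\bigl(h(C,u)-x_C(\tau)\bigr)\dd\tau=\int_0^1\tau x_C'(\tau)\dd\tau .
\]
In particular, $\nu(\mathrm d\tau)=\tau x_B'(\tau)\dd\tau/h(B,u)$ is a probability measure. By H\"older's inequality and \eqref{norm}, $\int|g|\dd\nu\le2k(k+1)\|g\|_{k+1}$. Jensen's inequality now gives
\[
\log\frac{h(K,u)}{h(B,u)}=\log\int e^g\dd\nu\ge\int g\dd\nu\ge-2k(k+1)\|g\|_{k+1}.
\]
The same holds with $K$ and $B$ interchanged, which only changes the sign of $g$. Therefore $\vartheta(K,B_L)\le2\ell\le4k(k+1)\|g\|_{k+1}$, and \eqref{deficit} proves the lemma with $b=2c\,(4k(k+1))^{-(k+1)}$.
\end{proof}

\section{Two preparatory probabilistic lemmas}

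The only upper bound for a probability that we need is the following.

\begin{lemma}\label{Ltail}
For $0<\eta<1$ there is a number $N$, depending only on $\varphi,\gamma,\eta$, such that
\[
\bP\{\Phi(Z_0)\ge t\}\le Ne^{-(1-\eta)t}\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Put $r=\eta/(2\gamma)$. The family of convex bodies $K$ with $o\in K$ and $\Phi(K)=1$ is uniformly bounded, by Lemma \ref{Lrot}(a). By the Blaschke selection theorem, it has finitely many members $K_1,\dots,K_N$ such that every member is within Hausdorff distance $r$ of one of them. The sets of hyperplanes
\[
A_j=\bigl\{H(u,s):u\in\Sp,\ 0<s<t\,(h(K_j,u)-r)\bigr\}
\]
satisfy $\Theta(A_j)\ge t(\Phi(K_j)-2\gamma r)=(1-\eta)t$.

Suppose that $\Phi(Z_0)\ge t$, and choose $K_j$ within distance $r$ of $K=Z_0/\Phi(Z_0)$. Every $H(u,s)\in X$ with $s>0$ satisfies
\[
s\ge h(Z_0,u)\ge t\,h(K,u)\ge t\,(h(K_j,u)-r),
\]
so $X\cap A_j=\emptyset$. Hence $\bP\{\Phi(Z_0)\ge t\}\le\sum_{j=1}^Ne^{-\Theta(A_j)}\le Ne^{-(1-\eta)t}$.
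\end{proof}

The second lemma is Theorem 1 of \cite{Sch09}. We include its proof for completeness.

\begin{lemma}\label{Lrep}
For measurable $f\ge0$,
\[
\bE f(\Zk)=\int_{G(d,k)}\bE f(Z_0\cap L)\,\bQ(\mathrm dL).
\]
\end{lemma}

\begin{proof}
Put $n=d-k$. The Slivnyak--Mecke formula (\cite{SW}, Corollary 3.2.3) states that, for measurable $\psi\ge0$,
\[
\bE\sum\psi(H_1,\dots,H_n;X\setminus\{H_1,\dots,H_n\})=\int\bE\,\psi(H_1,\dots,H_n;X)\dd\Theta^n,
\]
where the sum runs over the $n$-tuples of distinct hyperplanes of $X$. A fixed point almost surely lies on no hyperplane of $X$. By the formula, therefore, almost surely no flat $S=H_1\cap\dots\cap H_n$ of $X_{d-k}$ lies in a further hyperplane of $X$. So $S$ arises from exactly $n!$ tuples, and for $\lambda_S$-almost every $x$ the set $F_x-x$ is the intersection of $D(S)$ with the zero cell of $(X\setminus\{H_1,\dots,H_n\})-x$. Apply the formula to \eqref{defZ} and \eqref{defQ}. As $X-x$ has the law of $X$, we get
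\begin{align*}
n!\,\gamma_{d-k}\,\bE f(\Zk)&=\int\bE f(Z_0\cap D(S))\,\lambda_S(W)\dd\Theta^n,\\
n!\,\gamma_{d-k}\,\bQ(A)&=\int\mathbf 1_A(D(S))\,\lambda_S(W)\dd\Theta^n,
\end{align*}
where both integrals extend over the tuples whose intersection $S$ is a $k$-flat. Comparing the two lines gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec5}

Given $\varepsilon>0$, take $b$ from Lemma \ref{Lstab} and put
\[
\sigma=b\varepsilon^{k+1},\qquad\eta=\frac{\sigma}{6+4\sigma},\qquad c_1=\frac{m\eta}{2},\qquad c_3=\frac{b\gamma m}{4}.
\]
Let $N$ be the number that Lemma \ref{Ltail} provides for this $\eta$. Fix $L^*$ in the support of $\bQ$, $a>0$ and $0<\theta\le c_1$, and write $N_\theta=N_\theta(L^*)$. Let $B$ be the dilate of $B_{L^*}$ with volume $a$, and put
\[
t=\Phi(B),\qquad T=\frac{1+\sigma}{1+\eta}\,t .
\]
By Lemma \ref{Lrot}(a), $B$ lies in a $k$-dimensional cube of edge length $2t/(\gamma m)$, so $t\ge\gamma m\,a^{1/k}/2$. Since $(1-\eta)/(1+\eta)\ge1-2\eta$, we obtain
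\begin{equation}\label{gap}
(1-\eta)T-(1+\eta)t\ge\bigl(\sigma-\eta(3+2\sigma)\bigr)t=\frac{\sigma t}{2}\ge c_3\varepsilon^{k+1}a^{1/k}.
\end{equation}
For each $L\in N_\theta$, choose a rotation $\rho_L$ with $\rho_LL=L^*$ and $|\rho_L|=\Delta(L,L^*)$. By Lemma \ref{Lrot}(b), each of $\rho_L$ and $\rho_L^{-1}$ increases $\Phi$ at most by the factor $1+\eta$.

Let $\mathcal C$ be the set of $k$-dimensional convex bodies $K$ with $V_k(K)\ge a$ and $D(K)\in N_\theta$. We claim that
\begin{equation}\label{bad}
K\in\mathcal C\ \text{ and }\ \vartheta(K,B_{L^*})\ge\varepsilon\quad\text{imply}\quad\Phi(K)\ge T.
\end{equation}
Indeed, we may translate $K$ into $L=D(K)$. Then $\rho_LK\subset L^*$ and $\vartheta(\rho_LK,B_{L^*})\ge\varepsilon$, so Lemma \ref{Lstab} gives $(1+\sigma)t\le\Phi(\rho_LK)\le(1+\eta)\Phi(K)$.

Let $L\in N_\theta$. If no hyperplane of $X$ meets the body $\rho_L^{-1}B$, which contains $o$ and has volume $a$, then this body lies in $Z_0\cap L$. Hence
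\[
\bP\{V_k(Z_0\cap L)\ge a\}\ge e^{-\Phi(\rho_L^{-1}B)}\ge e^{-(1+\eta)t}.
\]
On the other hand, Lemma \ref{Ltail} gives
\[
\bP\{\Phi(Z_0\cap L)\ge T\}\le\bP\{\Phi(Z_0)\ge T\}\le Ne^{-(1-\eta)T}.
\]
We integrate both estimates over $N_\theta$. Since $D(Z_0\cap L)=L$ almost surely for every $L\in G(d,k)$, Lemma \ref{Lrep} yields
\begin{align*}
\bP\{\Zk\in\mathcal C\}&\ge\bQ(N_\theta)\,e^{-(1+\eta)t},\\
\bP\{\Zk\in\mathcal C,\ \Phi(\Zk)\ge T\}&\le\bQ(N_\theta)\,Ne^{-(1-\eta)T}.
\end{align*}
Here $\bQ(N_\theta)>0$, because $L^*$ is in the support of $\bQ$. Dividing and using \eqref{gap}, we find
\begin{equation}\label{key}
p:=\bP\{\Phi(\Zk)\ge T\mid\Zk\in\mathcal C\}\le N\exp\bigl[-c_3\varepsilon^{k+1}a^{1/k}\bigr].
\end{equation}
By \eqref{bad}, this proves Theorem \ref{T1} with $c_2=N$.\qed

\section{Proof of Theorem \ref{T2}}

We keep the notation of Section \ref{sec5} and put $\Lambda=(1+\sigma)^k$. If $K\in\mathcal C$ has direction $L$ and $\Phi(K)<T$, then \eqref{mink}, applied to a translate of $\rho_LK$, gives
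\[
(V_k(K)/a)^{1/k}\,t\le\Phi(\rho_LK)\le(1+\eta)T=(1+\sigma)t .
\]
So $V_k(K)\le\Lambda a$ for these bodies, while $V_k\ge a$ on all of $\mathcal C$. With $Z=\Zk$, it follows that
\[
x:=\bE\Bigl[\frac{\mathbf 1\{\Phi(Z)\ge T\}}{V_k(Z)}\Bigm|Z\in\mathcal C\Bigr]\le\frac pa,\qquad
y:=\bE\Bigl[\frac{\mathbf 1\{\Phi(Z)<T\}}{V_k(Z)}\Bigm|Z\in\mathcal C\Bigr]\ge\frac{1-p}{\Lambda a}.
\]
By \eqref{weight}, the event $\{Z^{(k)}\in\mathcal C\}$ has positive probability, and
\[
\bP\{\Phi(Z^{(k)})\ge T\mid Z^{(k)}\in\mathcal C\}=\frac{x}{x+y}\le\frac{p}{p+(1-p)/\Lambda}\le\Lambda p .
\]
Now \eqref{bad} and \eqref{key} prove Theorem \ref{T2}, with the same $c_1,c_3$ and with $c_2=\Lambda N$.\qed

\section{Limit shapes}

We finally recover the limit theorem of \cite{HS10}, Section 7. Let $s_{\mathsf H}(K)$ be the homothety class of a convex body $K$. The set of these classes carries the quotient topology of the Hausdorff metric.

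\begin{theorem}
Let $Z$ be $\Zk$ or $Z^{(k)}$, and let $L^*$ be in the support of $\bQ$. As $a\to\infty$ and $\theta\to0$, the conditional law $\mu_{a,\theta}$ of $s_{\mathsf H}(Z)$, given $V_k(Z)\ge a$ and $D(Z)\in N_\theta(L^*)$, converges weakly to the point mass at $s_{\mathsf H}(B_{L^*})$.
\end{theorem}

\begin{proof}
It suffices to show that $\mu_{a,\theta}(U)\to1$ for every open neighbourhood $U$ of $s_{\mathsf H}(B_{L^*})$. Choose $R$ with $B_{L^*}\subset R\B$. If $\vartheta(K,B_{L^*})<\varepsilon$ and $D(K)\in N_\varepsilon(L^*)$, then $B_{L^*}\subset\rho K'\subset e^\varepsilon B_{L^*}$ for some homothet $K'$ of $K$ and some rotation with $|\rho|<\varepsilon$. The Hausdorff distance of $K'$ from $B_{L^*}$ is then at most $(e^\varepsilon-1+\varepsilon e^\varepsilon)R$. Fix $\varepsilon$ so small that this forces $s_{\mathsf H}(K)\in U$. For $\theta\le\min\{\varepsilon,c_1\}$, Theorem \ref{T1} or \ref{T2} gives $\mu_{a,\theta}(U)\ge1-c_2\exp[-c_3\varepsilon^{k+1}a^{1/k}]$, which tends to $1$.
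\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} Bonnet, G., Calka, P. and Reitzner, M. (2018). Cells with many facets in a Poisson hyperplane tessellation. \emph{Adv. Math.} \textbf{324} 203--240. arXiv:1608.07979.

\bibitem{Bru} Brunel, V.-E. (2020). Deviation inequalities for random polytopes in arbitrary convex bodies. \emph{Bernoulli} \textbf{26} 2488--2502.

\bibitem{Gro} Groemer, H. (1988). On the Brunn--Minkowski theorem. \emph{Geom. Dedicata} \textbf{27} 357--371.

\bibitem{HRS} Hug, D., Reitzner, M. and Schneider, R. (2004). The limit shape of the zero cell in a stationary Poisson hyperplane tessellation. \emph{Ann. Probab.} \textbf{32} 1140--1167.

\bibitem{HS02} Hug, D. and Schneider, R. (2002). Stability results involving surface area measures of convex bodies. \emph{Rend. Circ. Mat. Palermo (2) Suppl.} \textbf{70} 21--51.

\bibitem{HS07} Hug, D. and Schneider, R. (2007). Asymptotic shapes of large cells in random tessellations. \emph{Geom. Funct. Anal.} \textbf{17} 156--191.

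\bibitem{HS10} Hug, D. and Schneider, R. (2010). Large faces in Poisson hyperplane mosaics. \emph{Ann. Probab.} \textbf{38} 1320--1344. arXiv:1010.2333.

\bibitem{HS11} Hug, D. and Schneider, R. (2011). Faces with given directions in anisotropic Poisson hyperplane mosaics. \emph{Adv. in Appl. Probab.} \textbf{43} 308--321.

\bibitem{HS20} Hug, D. and Schneider, R. (2020). Poisson hyperplane processes and approximation of convex bodies. \emph{Mathematika} \textbf{66} 713--732. arXiv:1908.09498.

\bibitem{HS24} Hug, D. and Schneider, R. (2024). \emph{Poisson Hyperplane Tessellations}. Springer, Cham.

\bibitem{KS} Kneser, H. and S\"uss, W. (1932). Die Volumina in linearen Scharen konvexer K\"orper. \emph{Mat. Tidsskr. B} 19--25.

\bibitem{Kov} Kovalenko, I. N. (1997). A proof of a conjecture of David Kendall on the shape of random polygons of large area. \emph{Kibernet. Sistem. Anal.} \textbf{4} 3--10.

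\bibitem{Sch09} Schneider, R. (2009). Weighted faces of Poisson hyperplane tessellations. \emph{Adv. in Appl. Probab.} \textbf{41} 682--694.

\bibitem{Sch14} Schneider, R. (2014). \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge Univ. Press, Cambridge.

\bibitem{SW} Schneider, R. and Weil, W. (2008). \emph{Stochastic and Integral Geometry}. Springer, Berlin.

\end{thebibliography}
\end{document}
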